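\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\nQ}{\dot{\mathbb Q}}
\newcommand{\V}{\mathbf V}
\newcommand{\E}{\hat{\mathcal E}}
\newcommand{\cS}{\mathcal S}
\newcommand{\rest}{{\restriction}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Cs}{\mathfrak C^{\spadesuit}}
\newcommand{\PART}[2]{\bigskip\begin{center}\LARGE #1\end{center}
  \renewcommand{\thesection}{#2\arabic{section}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{assum}{Assumptions}

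\title{Not collapsing cardinals in $(<\kappa)$--support iterations,\\
without trees of conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shelah's preservation theorem for
$(<\kappa)$--support iterations of complete forcing notions, both for
$\kappa=\lambda^+$ and for inaccessible $\kappa$. Trees of conditions, their
projections and their inverse limits are replaced by operators that
strengthen each coordinate of a condition separately. In each case the
original statement has one further clause, left unproved there, and we give a
counterexample to it. We finish with applications to uniformization and to
Whitehead groups.
\end{abstract}

\section*{Annotated Content}
\noindent{\bf Section 0:\quad Introduction}\qquad The theorem, earlier work,
and two standard facts.

\noindent{\bf Section 1:\quad Operators}\qquad The tool common to both cases.
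\medskip

{\sc Case A:} $\kappa=\lambda^+$, $\lambda=\lambda^{<\lambda}$.

\noindent{\bf Section A.2:\quad Complete forcing notions}\qquad One sequence
of operators makes all conditions of a model generic (\ref{Aops}).

\noindent{\bf Section A.3:\quad The iteration theorem}\qquad Proof of
\ref{main}(A).
\medskip

{\sc Case B:} $\kappa$ strongly inaccessible.

\noindent{\bf Section B.4:\quad Completeness along chains}\qquad A single
induction gives both distributivity and the operators (\ref{Bmany}).

\noindent{\bf Section B.5:\quad The iteration theorem for inaccessible
$\kappa$}\qquad Proof of \ref{main}(B).
\medskip

{\sc Complements} (not used in the proof of the theorem).

\noindent{\bf Section 6:\quad Examples}\qquad Uniformization forcing, and a
two-step iteration for which INC has a winning strategy.

\noindent{\bf Section 7:\quad Applications}\qquad Uniformization at an
inaccessible, and G\"obel's question.

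\setcounter{section}{-1}
\section{Introduction}

Our subject is the following problem, treated by Shelah in \cite{Sh587}.

\begin{problem}
Which completeness properties of the iterands ensure that a
$(<\kappa)$--support iteration adds no sequences of length $<\kappa$ and
preserves the stationary sets on which the iterands do their work?
\end{problem}

His answer uses games between two players, COM and INC, which we recall in
\ref{Adef} and \ref{Bgame}. It consists of Theorems A.3.7 and B.7.3 of
\cite{Sh587}, together with A.1.13 and B.5.6, on which they rest. (Numbers
refer to the arXiv version of July 1997.)

\begin{theorem}[Shelah]\label{main}
Let $\bar\bQ=\langle\bP_\alpha,\nQ_\alpha:\alpha<\gamma\rangle$ be a
$(<\kappa)$--support iteration with limit $\bP$.
\begin{enumerate}
\item[(A)] Let $\kappa=\lambda^+$, where $\lambda=\lambda^{<\lambda}>\aleph_0$,
and let each $\nQ_\alpha$ be forced to be really
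$(\cS_0,\hat\cS_1,D)$--complete, the filters $D_{\bar a}$ being normal. Then
$\bP$ is $(<\lambda)$--complete and strongly $\cS_0$--complete. If $\bar N$ is
suitable and $N_0$ contains $\bar\bQ$ and the sequence of witnesses, then every
$p\in\bP\cap N_0$ has an $(N_\lambda,\bP)$--generic extension.
\item[(B)] Let $\kappa$ be strongly inaccessible, let $(\E_0,\E_1)\in\Cs$, and
let each $\nQ_\alpha$ be forced to be complete for $(\E_0,\E_1)$. Then $\bP$ is
strongly complete for $\E_0$ and forces $(\E_0,\E_1)\in\Cs$.
\end{enumerate}
\end{theorem}

The printed statements also assert, in A.3.7(c) and B.7.3(b), that $\bP$
inherits the game property of the iterands. No proof of these two clauses is
given in \cite{Sh587}, and the applications do not need them. We show in
\ref{counter} that both can fail, already for $\gamma=2$. All the other clauses
are proved here, with no appeal to the results of \cite{Sh587}.

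The difficulty is this. We want to play the games at all coordinates so that
the answers of INC fit together into a generic sequence for $\bP$. But the
moves of COM at coordinate $\alpha$ are known only after the whole games at the
earlier coordinates are over. Shelah therefore prepares answers to all possible
histories. These form a tree of conditions in an iteration of completions. The
tree is enlarged at every round, and inverse limits of trees are taken at limit
rounds. Such trees are also used in the sequel \cite{Sh667} and in later work
of Ros{\l}anowski and Shelah, for example \cite{RS}. Eisworth \cite{Ei} proves
an iteration theorem without trees, but for a different class of forcing
notions, defined from diamonds on $\lambda$.

We observe that {\em INC can ignore the history}. Its answer at coordinate
$\alpha$ need depend only on a name for the last move of COM at that
coordinate. So for each round we construct, independently of the other rounds,
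one sequence of coordinatewise operators which turns {\em every} condition of
the current model into a generic sequence. Whatever COM plays, the names for
its moves in that round form a condition of that model, and therefore the
answers fit together.

The outer scheme remains Shelah's: an induction on the coordinates, at each of
which a prepared strategy of INC is defeated. The diagonal intersection in
Case A is also his, and the induction in \ref{Bmany} descends from
\cite[B.7.1]{Sh587}. Strengthening a name without strengthening the earlier
coordinates is the idea of Laver's term forcing; see \cite[\S22]{Cu}.

\subsection{Notation}
Stronger conditions are larger. A {\em model} is an elementary submodel of
$(\mathcal H(\chi),\in,<^*)$ of size $<\kappa$, where $\chi$ is large and
regular; ``first'' refers to the well-order $<^*$. A {\em chain} is an
increasing continuous sequence $\bar N=\langle N_i:i\le\delta\rangle$ of
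models, with $\delta<\kappa$ a limit ordinal and
$\bar N\rest(i+1)\in N_{i+1}$ for $i<\delta$. ``For most models (chains)''
means ``for all those which contain (whose first model contains) a certain
$x$'', and $x$ is called a {\em witness}. One witness serves for finitely many
demands. If the forcing notion lies in $N$, then $N[G]$ is a model in $\V[G]$,
where $\mathcal H(\chi)$ is well-ordered by first names.

A set or sequence of conditions is {\em generic over $N$} if it meets every
open dense set that belongs to $N$. A condition $r$ is {\em totally generic
over $N$} if $\{r\}$ is generic over $N$. It is {\em $(N,\bP)$--generic} if it
forces that $N[G]$ and $N$ have the same ordinals.

\subsection{Background: forcing}
Fix $\bar\bQ$ and $\bP=\bP_\gamma$ as in \ref{main}, and let
$\bar x=\langle\dot x_\alpha:\alpha<\gamma\rangle$ list names for the witnesses
of the iterands. Let $T_\alpha$ be a set of $\bP_\alpha$--names for members of
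$\nQ_\alpha$ which represents all such names up to forced equality, and let
$0_\alpha\in T_\alpha$ name the weakest condition. Then $\bP$ consists of the
$p\in\prod_{\alpha<\gamma}T_\alpha$ whose support
$\{\alpha:p(\alpha)\ne0_\alpha\}$ has size $<\kappa$, and $p\le q$ means that
$q\rest\alpha\Vdash p(\alpha)\le q(\alpha)$ for all $\alpha$. We regard
$\bP_\beta$ as a subset of $\bP_\alpha$ for $\beta<\alpha$. A generic
$G\subseteq\bP_\alpha$ induces a generic filter $G(\beta)$ on $\nQ_\beta^G$.
The next two facts are standard; compare \cite{Go}.

\begin{fact}\label{coord}
Let $\alpha\le\beta\le\gamma$ and let $N$ be a model containing
$\bar\bQ,\alpha,\beta$. Suppose $A\subseteq\bP_\beta$ is generic over $N$, and
$G\subseteq\bP_\alpha$ is generic with $r\rest\alpha\in G$ for all $r\in A$.
Then the ordinals of $N[G]$ belong to every model $N'\supseteq N\cup A$. If
$\alpha<\beta$, then $\{r(\alpha)^G:r\in A\}$ is generic over $N[G]$.
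\end{fact}

\begin{proof}
Let $\rho\in N$ be a $\bP_\alpha$--name for an ordinal, or for an open dense
subset of $\nQ_\alpha$. The set of $r\in\bP_\beta$ such that $r\rest\alpha$
decides $\rho$, respectively forces $r(\alpha)\in\rho$, is open dense and lies
in $N$. So $A$ meets it.
\end{proof}

\begin{fact}\label{member}
Let $G\subseteq\bP_\alpha$ be generic and let
$\langle r_\varepsilon:\varepsilon<\delta\rangle$ be increasing in $\bP$.
Suppose that for each $\beta<\alpha$:
\begin{quote}
if $r_\varepsilon\rest\beta\in G$ for all $\varepsilon$, then
$r_\varepsilon(\beta)^G\in G(\beta)$ for all large $\varepsilon$.
\end{quote}
Then $r_\varepsilon\rest\alpha\in G$ for all $\varepsilon$.
\end{fact}

\begin{proof}
First, if $r\in\bP_\alpha$ and $r(\beta)^G\in G(\beta)$ for all $\beta<\alpha$,
then $r\in G$. Otherwise some $u\in G$ incompatible with $r$ forces the
hypothesis. Then each $u\rest\beta$ forces that $u(\beta)$ and $r(\beta)$ are
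compatible, and names for common extensions form a condition above both $u$
and $r$, a contradiction.

Now use induction on $\beta\le\alpha$. If all $r_\varepsilon\rest\beta$ are in
$G$, then $\langle r_\varepsilon(\beta)^G:\varepsilon<\delta\rangle$ is
increasing, so all its terms are in $G(\beta)$.
\end{proof}

\section{Operators}

\begin{definition}
\begin{enumerate}
\item An {\em operator} is a sequence $F=\langle F_\alpha:\alpha<\gamma\rangle$
of maps $F_\alpha:T_\alpha\to T_\alpha$, all but $<\kappa$ of them the
identity, such that $\Vdash_{\bP_\alpha}\tau\le F_\alpha(\tau)$ for all
$\tau\in T_\alpha$. For $p\in\bP$ put
\[F(p)=\langle F_\alpha(p(\alpha)):\alpha<\gamma\rangle\in\bP.\]
\item $F\le F'$ means that
$\Vdash_{\bP_\alpha}F_\alpha(\tau)\le F'_\alpha(\tau)$ for all $\alpha,\tau$.
This implies $F(p)\le F'(p)$ for every $p$. Note that always $F\le H\circ F$.
\item Let $\bar F=\langle F^\varepsilon:\varepsilon<\delta\rangle$ be
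operators, where $\delta<\kappa$ is a limit ordinal. We define the operator
$H=\lim\bar F$. If all the $F^\varepsilon_\alpha$ are the identity, so is
$H_\alpha$. Otherwise $H_\alpha(\tau)$ is the first name in $T_\alpha$ forced
to be an upper bound of some end segment of
$\langle F^\varepsilon_\alpha(\tau):\varepsilon<\delta\rangle$ if there is such
a bound, and to equal $\tau$ if there is none.
\end{enumerate}
\end{definition}

The property of operators that matters is that changing $p(\alpha)$ changes no
other coordinate of $F(p)$.

\begin{proposition}\label{one}
For every operator $F$, every $p\in\bP$ and every open dense $I\subseteq\bP$
there is an operator $F'\ge F$ with $F'(p)\in I$.
\end{proposition}

\begin{proof}
Let $s=F(p)$ and take $r\ge s$ in $I$. For $\alpha$ in the support of $r$ or of
$s$, let $H_\alpha(s(\alpha))$ name $r(\alpha)$ if $r(\alpha)\ge s(\alpha)$,
and $s(\alpha)$ otherwise. Let $H$ fix all other names. By induction on
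$\alpha$ we get $H(s)\rest\alpha\ge r\rest\alpha$. So $F'=H\circ F$ works.
\end{proof}

\PART{Case A}{A.}

\begin{assum}
$\aleph_0<\lambda=\lambda^{<\lambda}$ and $\kappa=\lambda^+\le\mu^*$. A family
$\cS_0\subseteq[\mu^*]^{\le\lambda}$ is given, and a model $N$ is {\em good} if
$\|N\|=\lambda$, $N^{<\lambda}\subseteq N$ and $N\cap\mu^*\in\cS_0$. Every
$x\in\mathcal H(\chi)$ belongs to a good model. The family $\hat\cS_1$ consists
of increasing continuous sequences $\bar a=\langle a_i:i\le\lambda\rangle$ with
$a_i\in\cS_0$ for non-limit $i$. For $\bar a\in\hat\cS_1$, $D_{\bar a}$ is a
normal filter on $\lambda$ (proper, and containing the end segments).
\end{assum}

We consider only good models that contain $\lambda$. Such a model includes
$\lambda$, and hence the support of each of its conditions.

\section{Complete forcing notions}

\begin{definition}[{\cite[A.1.7, A.1.16]{Sh587}}]\label{Adef}
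\begin{enumerate}
\item $\bQ$ is {\em $(<\lambda)$--complete} if increasing sequences of length
$<\lambda$ have upper bounds. It is {\em strongly $\cS_0$--complete} if, for
most good $N$, every increasing $\lambda$--sequence in $\bQ\cap N$ which is
generic over $N$ has an upper bound.
\item A chain $\bar N=\langle N_i:i\le\lambda\rangle$ with
$\lambda\cup\{\lambda,\kappa,\bQ\}\subseteq N_0$ is {\em suitable, with base
$(\bar a,X)$}, if $\bar a\in\hat\cS_1$, $X\in D_{\bar a}$, and for $i\in X$ we
have $N_{i+1}^{<\lambda}\subseteq N_{i+1}$ and $N_{i+1}\cap\mu^*=a_{i+1}$.
\item The game for such $\bar N,\bar a,X$ and for $r\in\bQ\cap N_0$ has
$\lambda$ moves. At each move COM chooses a {\em round} $i\in X$ above the
earlier rounds, and a condition in $\bQ\cap N_{i+1}$ above $r$ and above
everything played so far. INC answers with an increasing $\lambda$--sequence in
$\bQ\cap N_{i+1}$ which lies above this condition, is generic over $N_{i+1}$
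and belongs to $N_{i+2}$. COM wins if the set of chosen rounds is in
$D_{\bar a}$ and the conditions played have an upper bound.
\item $\bQ$ is {\em really $(\cS_0,\hat\cS_1,D)$--complete} if it has both
properties in (1) and, for most suitable $\bar N$, for every base and every
$r$, INC has no winning strategy.
\end{enumerate}
\end{definition}

Assume the hypotheses of \ref{main}(A). Taking bounds coordinatewise shows that
every $\bP_\alpha$ is $(<\lambda)$--complete.

\begin{proposition}\label{Acoord}
Let $N$ be good with $\bar\bQ,\bar x\in N$, and let
$\bar r=\langle r_\varepsilon:\varepsilon<\lambda\rangle\subseteq\bP\cap N$ be
increasing and generic over $N$.
\begin{enumerate}
\item Let $\alpha\in N\cap(\gamma+1)$ and let $G\subseteq\bP_\alpha$ be a
generic filter containing all $r_\varepsilon\rest\alpha$. Then $N[G]$ is good
and has the same ordinals as $N$. If $\alpha<\gamma$, then
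$\langle r_\varepsilon(\alpha)^G:\varepsilon<\lambda\rangle$ is increasing,
generic over $N[G]$, and bounded.
\item $\bar r$ has an upper bound. Thus $\bP$ is strongly $\cS_0$--complete,
and it adds no $\lambda$--sequences of elements of $\V$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) $\bP_\alpha$ adds no sequences of names of length $<\lambda$, so
$N[G]^{<\lambda}\subseteq N[G]$. Now use \ref{coord} and the strong
completeness of $\nQ_\alpha^G$, whose witness is in $N[G]$.

(2) For $\alpha\in N\cap\gamma$ let $q(\alpha)$ name an upper bound of the
$r_\varepsilon(\alpha)$ if there is one; elsewhere let $q(\alpha)=0_\alpha$. By
(1) and induction on $\alpha$, $q\rest\alpha$ bounds the
$r_\varepsilon\rest\alpha$. Finally, put a given condition and a name for a
$\lambda$--sequence into a good $N$. By $(<\lambda)$--completeness there is a
sequence $\bar r$ as above starting with that condition. Its bound decides the
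name.
\end{proof}

\begin{proposition}\label{Aops}
If $N$ is good and $\bar\bQ\in N$, then there are operators
$F^\varepsilon\in N$ $(\varepsilon<\lambda)$ such that for every
$s\in\bP\cap N$ the sequence
$\langle F^\varepsilon(s):\varepsilon<\lambda\rangle$ is increasing and generic
over $N$.
\end{proposition}

\begin{proof}
List as $(s_\varepsilon,I_\varepsilon)$, $\varepsilon<\lambda$, all pairs in
$N$ consisting of a condition and an open dense set. Start with the identity.
By \ref{one} choose $F^{\varepsilon+1}\ge F^\varepsilon$ in $N$ with
$F^{\varepsilon+1}(s_\varepsilon)\in I_\varepsilon$. At limit stages take
$\lim$. This operator is in $N$ because $N^{<\lambda}\subseteq N$, and it is
above the earlier ones because the iterands are $(<\lambda)$--complete.
\end{proof}

\section{The iteration theorem}

Together with \ref{Acoord}(2), the following proves \ref{main}(A).

\begin{theorem}\label{Athm}
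If $\bar N$ is suitable and $\bar\bQ,\bar x\in N_0$, then every
$p\in\bP\cap N_0$ has an $(N_\lambda,\bP)$--generic extension $q$.
\end{theorem}

\begin{proof}
Fix a base $(\bar a,X)$. For $i\in X$ let
$\bar F^i=\langle F^{i,\varepsilon}:\varepsilon<\lambda\rangle$ be the first
sequence as in \ref{Aops} for $N_{i+1}$; thus $\bar F^i\in N_{i+2}$.

Until its game begins, each coordinate follows a default sequence
$\langle g_i:i<\lambda\rangle$. Put $g_0=p$. Let $g_{i+1}=(\lim\bar F^i)(g_i)$
if $i\in X$, and $g_{i+1}=g_i$ otherwise. At limit $i$ take the first condition
that maintains
\[\Vdash_{\bP_\alpha}g_j(\alpha)\le g_i(\alpha)\qquad(j\le i,\ \alpha<\gamma).\]
Then $g_i\in N_{i+1}$, since it is definable from $\bar N\rest(i+1)$,
$\bar\bQ$, $p$ and $X\cap i$. (All bounded subsets of $\lambda$ are in $N_0$.)

Let $W=N_\lambda\cap\gamma$ and fix an injection $h:W\to\lambda$. Put
$q(\alpha)=0_\alpha$ for $\alpha\notin W$. By recursion on $\alpha\in W$ we
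choose $\bP_\alpha$--names $q(\alpha)$, $X_\alpha$ and
$\langle\tau_{\alpha,i}:i\in X_\alpha\rangle$ such that $q\rest\alpha$ forces:
\begin{enumerate}
\item[(i)] $X\supseteq X_\alpha\in D_{\bar a}$, and for $i\in X_\alpha$ we have
$\alpha\in N_{i+1}$ and $\tau_{\alpha,i}\in T_\alpha\cap N_{i+1}$;
\item[(ii)] $q(\alpha)$ is above $g_{h(\alpha)+1}(\alpha)$, and above
$F^{i,\varepsilon}_\alpha(\tau_{\alpha,i})$ for all $i\in X_\alpha$ and
$\varepsilon<\lambda$.
\end{enumerate}
Suppose this is done below $\alpha\in W\cup\{\gamma\}$. Let
$G\subseteq\bP_\alpha$ be generic with $q\rest\alpha\in G$, and work in
$\V[G]$. Put
\[Y=\{i\in X: i\in X_\beta\text{ for all }\beta\in W\cap\alpha
\text{ with }h(\beta)<i\}.\]
The sequence of the $X_\beta$ lies in $\V$ by \ref{Acoord}(2), so
$Y\in D_{\bar a}$ by normality.

\begin{claim}\label{Aclaim}
For each $i\in Y$ there is $s\in\bP\cap N_{i+1}$ with
$F^{i,\varepsilon}(s)\rest\alpha\in G$ for all $\varepsilon<\lambda$.
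\end{claim}

\noindent{\em Proof of the claim.} Obtain $s$ from $g_i$ by putting
$\tau_{\beta,i}$ at each coordinate $\beta\in W\cap\alpha$ with $h(\beta)<i$.
These are fewer than $\lambda$ changes, each lying in $N_{i+1}$. So $s\in\V$,
and then $s\in N_{i+1}$. We check the hypothesis of \ref{member} at
$\beta<\alpha$. If $\beta\notin N_{i+1}$, then
$F^{i,\varepsilon}(s)(\beta)=0_\beta$. If $\beta\in N_{i+1}$ and $h(\beta)<i$,
use (ii). If $\beta\in N_{i+1}$ and $h(\beta)\ge i$, then
$\langle F^{i,\varepsilon}_\beta(g_i(\beta))^G:\varepsilon<\lambda\rangle$ is
increasing and bounded by \ref{Acoord}(1). By the definition of $\lim$, it is
therefore bounded by $g_{i+1}(\beta)^G\le q(\beta)^G\in G(\beta)$. The claim
follows.
\medskip

Suppose $\alpha<\gamma$. Choose $j<\lambda$ with
$\alpha,g_{h(\alpha)+1}\in N_j$, and let $Z=Y\setminus(j\cdot\omega)$, so that
$j+i=i$ for $i\in Z$. Let $i\in Z$ and $\tau\in T_\alpha\cap N_{i+1}$. In the
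claim we may change $s(\alpha)$ to $\tau$, since this does not affect
$F^{i,\varepsilon}(s)\rest\alpha$. By \ref{Acoord}(1), then, $N_{i+1}[G]$ is
good and has the same ordinals as $N_{i+1}$, and
\[\langle F^{i,\varepsilon}_\alpha(\tau)^G:\varepsilon<\lambda\rangle
\in N_{i+2}[G]\tag{$*$}\]
is an increasing sequence in $N_{i+1}[G]$, above $\tau^G$ and generic over
$N_{i+1}[G]$.

In particular $\langle N_{j+i}[G]:i\le\lambda\rangle$ is suitable with base
$(\bar a,Z)$. Its first model contains $\nQ_\alpha^G$, the witness, and
$r=g_{h(\alpha)+1}(\alpha)^G$. In the corresponding game INC has the following
legal strategy: when COM plays $t$ in round $i$, take the first
$\tau\in T_\alpha\cap N_{i+1}$ with $\tau^G=t$, and answer $(*)$. This strategy
is not winning, so COM wins some play against it. Let $X_\alpha$ be the set of
rounds of that play, $\tau_{\alpha,i}$ the names used, and $q(\alpha)$ an upper
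bound of the play. Names for these objects satisfy (i) and (ii).

The resulting $q$ has support of size at most $\lambda$, and $q\ge p$ by (ii).
At $\alpha=\gamma$, the claim and \ref{Acoord}(1) show that $N_{i+1}[G]$ has
the same ordinals as $N_{i+1}$ for unboundedly many $i$. Hence $q$ is
$(N_\lambda,\bP)$--generic.
\end{proof}

\PART{Case B}{B.}

\begin{assum}
$\kappa$ is strongly inaccessible and $\mu^*\ge\kappa$. The families
$\E_0,\E_1$ consist of increasing continuous sequences
$\langle a_i:i\le\alpha\rangle$, $\alpha<\kappa$, with
$a_i\in[\mu^*]^{<\kappa}$ and $a_i\cap\kappa\in\kappa$. The family $\E_0$ is
closed under restriction to closed intervals.
\end{assum}

\section{Completeness along chains}

\begin{definition}[{\cite[B.5.1, B.5.3]{Sh587}}]
Let $\bar N=\langle N_\varepsilon:\varepsilon\le\delta\rangle$ be a chain.
\begin{enumerate}
\item $\bar N$ is an {\em $\E_0$--chain} if there are
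$\langle a_\varepsilon:\varepsilon\le\delta\rangle\in\E_0$ and $n<\omega$ with
$a_\varepsilon\subseteq N_\varepsilon\cap\mu^*\subseteq a_{\varepsilon+n}$ for
all $\varepsilon<\delta$. Then $N_\delta\cap\kappa\in\kappa$, so every set of
size $<\kappa$ in $N_\delta$ is a subset of $N_\delta$.
\item A {\em generic tail} for $\bar N$ in $\bQ$ is an increasing sequence
$\bar r=\langle r_\varepsilon:\xi\le\varepsilon<\delta\rangle$, with
$\xi<\delta$ and $\bQ\in N_\xi$, such that for some $m<\omega$ and all
$\varepsilon\in[\xi,\delta)$ we have
$\bar r\rest(\varepsilon+1)\in N_{\varepsilon+1}$ and $r_{\varepsilon+m}$ is
totally generic over $N_\varepsilon$.
\item $\bQ$ is {\em complete for $\E_0$} if, for most $\E_0$--chains, every
generic tail has an upper bound. It is {\em strongly complete for $\E_0$} if it
is also {\em distributive}: any intersection of fewer than $\kappa$ open dense
sets is dense.
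\end{enumerate}
\end{definition}

Since $\E_0$ is closed, allowing $\xi>0$ does not change (3). In \cite{Sh587}
distributivity is phrased as adding no sequences of length $<\kappa$ and used
in the form above; the two agree for separative orders.

\begin{definition}[{\cite[B.5.7, B.5.9]{Sh587}}]\label{Bgame}
\begin{enumerate}
\item Let $\bar M=\langle M_i:i\le\delta\rangle$ be a chain, and put
$M_{-1}=\emptyset$. It is {\em ruled} if
$\langle M_i\cap\mu^*:i\le\delta\rangle\in\E_1$ and, for $-1\le i<\delta$, we
have $2^{\|M_i\|}+1\subseteq M_{i+1}$ and there is an $\E_0$--chain
$\bar N^i=\langle N^i_\varepsilon:\varepsilon\le\delta_i\rangle$ with last
model $M_{i+1}$ such that $\delta_i$ is additively indecomposable and
\[\cf(\delta_i)>2^{\|M_i\|},\qquad\bar M\rest(i+1)\in N^i_0,\qquad
\|N^i_\varepsilon\|^{2^{\|M_i\|}}+1\subseteq N^i_{\varepsilon+1}.\]
The $\bar N^i$ are called {\em approximations}. They may be replaced by end
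segments.
\item $(\E_0,\E_1)\in\Cs$ means that, for all large $\chi$, every
$x\in\mathcal H(\chi)$ lies in the first model of a ruled chain whose end
segments (starting at non-limit indices) are also ruled.
\item The game for a ruled $\bar M$, its approximations and $r\in\bQ\cap M_0$
runs as follows. INC opens with a non-limit $i_0<\delta$ and a condition in
$\bQ\cap M_{i_0}$ above $r$. In each round $i\in[i_0-1,\delta)$, COM plays a
condition in $\bQ\cap M_{i+1}$ above everything played so far, and INC answers
with a generic tail for $\bar N^i$ above it. COM wins if it can always move and
the conditions played have an upper bound.
\item $\bQ$ is {\em complete for $(\E_0,\E_1)$} if it is strongly complete for
$\E_0$ and, for most ruled $\bar M$, for all approximations and all $r$, INC
has no winning strategy.
\end{enumerate}
\end{definition}

Assume the hypotheses of \ref{main}(B).

\begin{fact}\label{closed}
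\begin{enumerate}
\item If $\bar M$ is ruled, then every subset of $M_{i+1}$ of size at most
$\|M_i\|$ belongs to $M_{i+1}$.
\item For every $x$ and every limit $\theta<\kappa$ there is an $\E_0$--chain
$\langle N_\varepsilon:\varepsilon\le\theta\rangle$ with $x\in N_0$.
\end{enumerate}
\end{fact}

\begin{proof}
(1) By cofinality the set is included in some $N^i_\varepsilon$, and all
subsets of $N^i_\varepsilon$ of this size belong to $N^i_{\varepsilon+1}$.
(2) Take a ruled $\bar M$ with $x,\theta\in M_0$. Then $\theta\subseteq M_0$,
so $\theta<\delta_0$. Use a late interval of $\bar N^0$.
\end{proof}

\begin{proposition}\label{Bcoord}
Let $\bar N$ be an $\E_0$--chain whose last model $N_\delta$ contains
$\bar\bQ,\bar x,\beta$, and let $\bar r$ be a generic tail for $\bar N$ in
$\bP_\beta$.
\begin{enumerate}
\item Let $\alpha\in N_\delta\cap(\beta+1)$ and let $G\subseteq\bP_\alpha$ be a
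generic filter containing all $r_\varepsilon\rest\alpha$. Then $N_\delta[G]$
has the same ordinals as $N_\delta$, and all late end segments of $\bar N[G]$
are $\E_0$--chains. If $\alpha<\beta$, the sequence of the
$r_\varepsilon(\alpha)^G$ is increasing and bounded, and from some point on it
is a generic tail for $\bar N[G]$.
\item $\bar r$ has an upper bound. Thus $\bP$ is complete for $\E_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Pass to an end segment whose first model contains the parameters. By
\ref{coord}, the ordinals of $N_\varepsilon[G]$ lie in $N_{\varepsilon+m+1}$,
and $r_{\varepsilon+m}(\alpha)^G$ is totally generic over $N_\varepsilon[G]$.
So $\bar N[G]$ is an $\E_0$--chain, with $n+m+1$ in place of $n$, and the
completeness of $\nQ_\alpha^G$ gives the bound.
(2) Choose bounds coordinatewise, as in \ref{Acoord}(2).
\end{proof}

A limit of operators need no longer be above its terms. We show that it is
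above them at those conditions which we have been making generic. For
$\beta\le\gamma$ and a model $N$, define the open set
\[K_\beta(N)=\{r\in\bP_\beta: r\rest(\alpha+1)\text{ is totally generic over
$N$ in $\bP_{\alpha+1}$ for all }\alpha\in N\cap\beta\}.\]
An {\em operator sequence along $\bar N$} is a sequence
$\bar F=\langle F^\varepsilon:\varepsilon\le\delta\rangle$ such that
$F^\varepsilon\le F^{\varepsilon+1}$ and
$\bar F\rest(\varepsilon+1)\in N_{\varepsilon+1}$ for $\varepsilon<\delta$, and
$F^\varepsilon=\lim(\bar F\rest\varepsilon)$ for limit $\varepsilon\le\delta$.

\begin{proposition}\label{Blimit}
Let $\bar F$ be an operator sequence along an $\E_0$--chain $\bar N$ with
$\bar\bQ,\bar x\in N_0$. Let $\xi<\delta$ and $s\in\bP\cap N_\xi$, and suppose
that $F^{\varepsilon+1}(s)\rest\beta\in K_\beta(N_\varepsilon)$ for all
$\varepsilon\in[\xi,\delta)$. Then
$\langle F^\varepsilon(s)\rest\beta:\xi\le\varepsilon\le\delta\rangle$ is
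increasing.
\end{proposition}

\begin{proof}
Write $s_\zeta=F^\zeta(s)$. We use induction on $\varepsilon$, and only limit
$\varepsilon>\xi$ need an argument. For these we show, by induction on
$\alpha\le\beta$, that $s_\varepsilon\rest\alpha$ is above all
$s_\zeta\rest\alpha$ with $\xi\le\zeta<\varepsilon$. Assume this for some
$\alpha<\beta$. If $\alpha\notin N_\varepsilon$, then all these
$s_\zeta(\alpha)$ are $0_\alpha$. If $\alpha\in N_\varepsilon$, then from some
point on $\langle s_\zeta\rest(\alpha+1):\zeta<\varepsilon\rangle$ is a generic
tail for $\bar N\rest(\varepsilon+1)$. By \ref{Bcoord}(1),
$s_\varepsilon\rest\alpha$ forces that the increasing sequence
$\langle s_\zeta(\alpha):\xi\le\zeta<\varepsilon\rangle$ is bounded. By the
definition of $\lim$, it forces that $s_\varepsilon(\alpha)$ is a bound.
\end{proof}

\begin{proposition}\label{Bmany}
Given $\theta<\kappa$, conditions $s_\xi\in\bP$ and open dense sets
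$I_\xi\subseteq\bP$ $(\xi<\theta)$, there is an operator $F$ with
$F(s_\xi)\in I_\xi$ for all $\xi$. Moreover, every $\bP_\beta$ is distributive.
\end{proposition}

\begin{proof}
Call $\beta\le\gamma$ {\em tame} if $K_\beta(N)$ is dense for every model $N$.

\begin{claim}\label{tame}
Let $\theta<\kappa$. For $\xi<\theta$ let $s_\xi\in\bP$, let $\beta_\xi$ be
tame and let $I_\xi\subseteq\bP_{\beta_\xi}$ be open dense. Then above any
given operator there is an operator $F$ with
$F(s_\xi)\rest\beta_\xi\in I_\xi$ for all $\xi$.
\end{claim}

\noindent{\em Proof of the claim.} We use induction on the cardinal $\theta$.
By composing, we may assume that the given operator is the identity. For finite
$\theta$ use \ref{one}. For infinite $\theta$ take an $\E_0$--chain
$\langle N_\varepsilon:\varepsilon\le\theta\rangle$ with $\bar\bQ$, $\bar x$
and the sequence of data in $N_0$. Let $F^0$ be the identity, and take $\lim$
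at limit stages. By the inductive hypothesis, let $F^{\varepsilon+1}$ be the
first operator above $F^\varepsilon$ such that
\[F^{\varepsilon+1}(s_\xi)\rest\beta_\xi\in
I_\xi\cap K_{\beta_\xi}(N_\varepsilon)\quad\text{for all }\xi<\varepsilon.\]
Since $\bar F\rest(\varepsilon+1)$ is definable from
$\bar N\rest(\varepsilon+1)$ and the data, this is an operator sequence along
$\bar N$. As $s_\xi\in N_{\xi+1}$, Proposition \ref{Blimit} shows that
$F^\theta$ is as claimed.
\medskip

Taking all $s_\xi$ equal, we see that $\bP_\beta$ is distributive whenever
$\beta$ is tame. It remains to prove by induction that every $\beta$ is tame.
This is trivial for $\beta=0$. If $\beta=\alpha+1$, then $\bP_\beta$ is a
two-step iteration of distributive forcing notions. So it is distributive, and
$K_\beta(N)$ is dense. If $\beta$ is a limit ordinal and $s\in\bP$, apply the
claim to all triples $(s,\alpha+1,I)$ where $\alpha\in N\cap\beta$ and $I\in N$
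is open dense in $\bP_{\alpha+1}$. This gives
$s\rest\beta\le F(s)\rest\beta\in K_\beta(N)$.
\end{proof}

Thus $\bP$ is strongly complete for $\E_0$. We also obtain the counterpart of
\ref{Aops}.

\begin{conclusion}\label{Bops}
Let $\bar N$ be an $\E_0$--chain with $\bar\bQ,\bar x\in N_0$. There are
operators $F^\varepsilon$ $(\varepsilon<\delta)$ such that, whenever
$\xi<\delta$ and $s\in\bP\cap N_\xi$, the sequence
$\langle F^\varepsilon(s):\xi\le\varepsilon<\delta\rangle$ is a generic tail
for $\bar N$.
\end{conclusion}

\begin{proof}
Build an operator sequence along $\bar N$, starting with the identity. By
\ref{Bmany} and composition, let $F^{\varepsilon+1}$ be the first operator
above $F^\varepsilon$ which maps each condition in $N_\varepsilon$ into each
open dense set in $N_\varepsilon$. A condition totally generic over
$N_\varepsilon$ lies in $K_\gamma(N_\varepsilon)$, so \ref{Blimit} applies.
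\end{proof}

\section{The iteration theorem for inaccessible $\kappa$}

\begin{theorem}\label{Bthm}
Let $\bar M=\langle M_i:i\le\delta\rangle$ be ruled, with
$\bar\bQ,\bar x\in M_0$, and let $p\in\bP\cap M_0$. Then some $q\ge p$ forces
that each $M_i[G]$ has the same ordinals as $M_i$, and that $\bar M[G]$ is
ruled, provided that the end segments of $\bar M$ are ruled. In that case $q$
forces the end segments of $\bar M[G]$ to be ruled as well.
\end{theorem}

Any condition and any name for a member of $\mathcal H(\chi)$ can be put into
the first model of such an $\bar M$. So this completes the proof of
\ref{main}(B).

\begin{proof}
Choose approximations with $\bar\bQ,\bar x\in N^i_0$. For $-1\le i<\delta$ let
$\langle F^{i,\varepsilon}:\varepsilon<\delta_i\rangle$ be given by \ref{Bops}
for $\bar N^i$. Let $W=M_\delta\cap\gamma$ and put $q(\alpha)=0_\alpha$ for
$\alpha\notin W$. By recursion on $\alpha\in W$ we choose $\bP_\alpha$--names
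$q(\alpha)$ and $\tau_{\alpha,i}$, for all $i$ with $\alpha\in M_{i+1}$, such
that $q\rest\alpha$ forces:
\begin{enumerate}
\item[(i)] $\tau_{\alpha,i}\in T_\alpha\cap M_{i+1}$, and
$\tau_{\alpha,i}=p(\alpha)$ if $\alpha\notin M_i$;
\item[(ii)] $q(\alpha)\ge F^{i,\varepsilon}_\alpha(\tau_{\alpha,i})$ for all
large $\varepsilon<\delta_i$.
\end{enumerate}
Suppose this is done below $\alpha\in W\cup\{\gamma\}$. Let
$G\subseteq\bP_\alpha$ be generic with $q\rest\alpha\in G$, and work in
$\V[G]$.

\begin{claim}
For each $i\in[-1,\delta)$ there is $s\in\bP\cap M_{i+1}$ with
$F^{i,\varepsilon}(s)\rest\alpha\in G$ for all large $\varepsilon<\delta_i$.
\end{claim}

\noindent{\em Proof of the claim.} Obtain $s$ from $p$ by putting
$\tau_{\beta,i}$ at each coordinate $\beta\in M_i\cap\alpha$. The set of
changes is in $\V$ by distributivity, so $s\in M_{i+1}$ by \ref{closed}(1). Say
$s\in N^i_\xi$ with $\xi<\delta_i$. Apply \ref{member} to the increasing
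sequence $\langle F^{i,\varepsilon}(s):\xi\le\varepsilon<\delta_i\rangle$. At
$\beta\notin M_{i+1}$ its terms are $0_\beta$. At
$\beta\in M_{i+1}\cap\alpha$ we have $s(\beta)=\tau_{\beta,i}$, and (ii)
applies. The claim follows.
\medskip

Let $j\ge-1$ be such that $\alpha\in M_{j+1}\setminus M_j$, and put
$\bar M'=\langle M_i[G]:j+1\le i\le\delta\rangle$. By the claim and
\ref{Bcoord}(1), for $i\ge j$ the model $M_{i+1}[G]$ has the same ordinals as
$M_{i+1}$, and the late end segments of $\bar N^i[G]$ are $\E_0$--chains. By
continuity, $\bar M'$ has the same intersections with $\mu^*$ as the
corresponding end segment of $\bar M$. The sizes of the models and cardinal
arithmetic below $\kappa$ are unchanged. Hence $\bar M'$ and its end segments
are ruled, with late end segments of the $\bar N^i[G]$ as approximations.

Suppose $\alpha<\gamma$. Let $i\ge j$ and $\tau\in T_\alpha\cap M_{i+1}$.
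Change $s(\alpha)$ to $\tau$ in the claim. By \ref{Bcoord}(1), some end segment
of
\[\langle F^{i,\varepsilon}_\alpha(\tau)^G:\varepsilon<\delta_i\rangle\]
is a bounded generic tail for $\bar N^i[G]$, and it lies above $\tau^G$. Fix
such an end segment and call it $\bar r(i,\tau)$. The sequence
$\bar r(j,p(\alpha))$ is a subset of $M_{j+1}[G]$. So it belongs to
$M_{j+2}[G]$ and has an upper bound there.

The first model of $\bar M'$ contains $\nQ_\alpha^G$ and its witness. In the
game for $\bar M'$ and the weakest condition, let INC open with $i_0=1$ and the
bound just found. In the indexing of $\bar M$, the rounds are then the $i>j$.
When COM plays $t$ in round $i$, INC takes the first
$\tau\in T_\alpha\cap M_{i+1}$ with $\tau^G=t$ and answers $\bar r(i,\tau)$.
COM wins some play against this strategy. Let $\tau_{\alpha,i}$, for $i>j$, be
the names used in that play, let $\tau_{\alpha,j}=p(\alpha)$, and let
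$q(\alpha)$ be an upper bound of the play. Names for these objects satisfy (i)
and (ii).

The resulting $q$ has support of size $<\kappa$, and $q\ge p$ by (i) and (ii).
For $\alpha=\gamma$ we have $j=-1$, so $\bar M'=\bar M[G]$, and we are done.
\end{proof}

\PART{Complements}{}

\section{Examples}

The forcing notions in this section and the next come from
\cite[A.2, B.6]{Sh587}.

\begin{hypothesis}\label{hyp}
$\mu^*=\kappa$, and $\sigma<\kappa$ is regular. The set $S\subseteq\kappa$ is
stationary, consists of ordinals of cofinality $\sigma$, and is non-reflecting:
every limit ordinal below $\kappa$ has a club disjoint from $S$.

In Case A, $\sigma=\lambda$, and $\cS_0$ is a stationary set of ordinals of
cofinality $\lambda$ disjoint from $S$. The family $\hat\cS_1$ contains all
sequences of the permitted form, and each $D_{\bar a}$ is the club filter.

In Case B, $\E_0$ consists of the increasing continuous sequences of ordinals
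from $\kappa\setminus S$, and $\E_1$ of all increasing continuous
$(\sigma+1)$--sequences of ordinals below $\kappa$.
\end{hypothesis}

Call an increasing continuous $\eta:\sigma\to\kappa$ {\em admissible} if, in
Case A, $\eta(i)\in\cS_0$ for non-limit $i$, and in Case B,
$\cf\eta(0)>\sigma$ and $\cf\eta(i+1)>2^{|\eta(i)|}$. Given a club $C$, all but
non-stationarily many ordinals of cofinality $\sigma$ are suprema of admissible
sequences from $C$.

\begin{fact}\label{adm}
For every $x$ there is a club $C_x\subseteq\kappa$ such that each admissible
$\eta:\sigma\to C_x$ equals $\langle M_i\cap\kappa:i<\sigma\rangle$ for a
suitable (Case A) or ruled (Case B) chain $\bar M$ with $x\in M_0$.
\end{fact}

\begin{proof}
Take a continuous sequence of models $\langle W_\nu:\nu<\kappa\rangle$ with
$x,\kappa\in W_0$ and $\bar W\rest(\nu+1)\in W_{\nu+1}$. In Case A arrange also
that $\lambda+1\subseteq W_0$ and $W_{\nu+1}^{<\lambda}\subseteq W_{\nu+1}$.
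Let $C$ be a club of $\nu$ with $W_\nu\cap\kappa=\nu$ and $\|W_\nu\|=|\nu|$.
Let $C_x$ be its set of limit points, and put $M_i=W_{\eta(i)}$. In Case A the
non-limit $M_i$ are good, which suffices. In Case B, for $\nu<\nu'$ in $C$ all
subsets of $\nu+1$ lie in $W_{\nu'}$. So continuous subsequences indexed by $C$
are chains, and they meet the demands on cardinalities. To approximate a
non-limit $M_i$, use a late part of a club of $\eta(i)$ inside $C\setminus S$,
of order type $\cf\eta(i)$.
\end{proof}

An {\em $S$--tree} is a set of sequences in $\mathcal H(\kappa)$, containing
$\emptyset$ and ordered by end-extension, with two properties: members have
arbitrarily long extensions below $\kappa$, and an increasing union of members
is a member whenever its length lies in $\kappa\setminus S$.

The union of a generic sequence for a good model $N$, or for an $\E_0$--chain
with last model $N$, has length $N\cap\kappa\notin S$. So an $S$--tree is
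$(<\lambda)$--complete and strongly $\cS_0$--complete in Case A, and complete
for $\E_0$ in Case B. In Case B it is also distributive. Indeed, along an
$\E_0$--chain, take at step $\varepsilon+1$ the first extension of length at
least $\sup(N_\varepsilon\cap\kappa)$ in the $\varepsilon$th dense set, and
take unions at limits.

For $\delta\in S$ let $\eta_\delta:\sigma\to\delta$ be increasing and cofinal,
and let $c_\delta:\sigma\to\theta$, where $\theta<\kappa$. Let
$\mathbb U(\bar\eta,\bar c)$ consist of all $u:\nu\to\theta$, $\nu<\kappa$,
such that for each $\delta\in S\cap(\nu+1)$ we have
$u(\eta_\delta(i))=c_\delta(i)$ for all large $i$. Changing fewer than $\sigma$
values of a condition yields a condition.

\begin{proposition}\label{unif}
$\mathbb U(\bar\eta,\bar c)$ is an $S$--tree. It is really complete in Case A,
and complete for $(\E_0,\E_1)$ in Case B.
\end{proposition}

\begin{proof}
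There are conditions of every length $\nu$, by induction. At limit $\nu$, patch
together shorter conditions on the intervals of a club avoiding $S$; if
$\nu\in S$, then correct the values on $\eta_\nu$. Any condition can be
continued by an end segment of a longer one. So we have an $S$--tree.

Now let $\delta$ be the intersection with $\kappa$ of the last model of the
chain on which the game is played. In Case A, COM uses all available rounds. In
its first round it repeats the initial condition. In a later round, with model
$M$, the union of the play so far belongs to $M$ and has length outside $S$, so
it is a condition. If $\delta\notin S$, COM plays it. If $\delta\in S$, the
ladder $\eta_\delta$ has fewer than $\sigma$ points in $M$, and the set of
these points with their colours belongs to $M$. COM extends the union past all
of them, giving the new ones the colours prescribed by $c_\delta$. The union of
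the whole play is then a condition of length $\delta$, so COM wins.
\end{proof}

\begin{proposition}\label{counter}
Assume \ref{hyp} and $\diamondsuit_S$. There is an iteration
$\bQ_0*\nQ_1$ satisfying the hypotheses of \ref{main} which is not really
complete (Case A), respectively not complete for $(\E_0,\E_1)$ (Case B).
\end{proposition}

By Jensen's theorems \cite{Je}, the assumptions can be met in $\mathbf L$ with
$\kappa=\aleph_2$, and with $\kappa$ the least inaccessible.

\begin{proof}
Using $\diamondsuit_S$, choose ladders such that every club includes the range
of some admissible $\eta_\delta$. Let $\bQ_0=2^{<\kappa}$, adding
$f:\kappa\to2$; here COM wins by taking unions. Put $c_\delta(i)=1$ if $f$ is
constantly $1$ on a club of $\eta_\delta(i+1)$, and $c_\delta(i)=0$ otherwise.
Let $\nQ_1$ name $\mathbb U(\bar\eta,\bar c)$ with $\theta=2$, adding
$u:\kappa\to2$.

Given a proposed witness $x$ for $\bQ_0*\nQ_1$, use \ref{adm} to find
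$\delta\in S$ and a chain with $x,\bar\bQ,\bar x\in M_0$ and
$M_i\cap\kappa=\eta_\delta(i)$. In round $i$, INC first extends the move of COM
inside $M_{i+1}$ to decide $u(\eta_\delta(i))$, say as $b$. It then builds its
generic answer by taking the first suitable extension at each successor step.
At each limit step it takes the union of the first coordinates, {\em appends
the value $1-b$}, and takes the first name for a bound of the second
coordinates. Such a bound exists by $(<\lambda)$--completeness in Case A, and
by \ref{Bcoord}(1) in Case B. (In Case B, INC opens with $i_0=1$.)

The places of the appended values form a club of $\eta_\delta(i+1)$, an ordinal
of uncountable cofinality. So an upper bound of the play would force
$c_\delta(i)\ne u(\eta_\delta(i))$ for unboundedly many $i$, which is
impossible. Hence this strategy wins for INC.
\end{proof}

\section{Applications}

We show that \ref{main} suffices for the two main applications of
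\cite{Sh587}, in their basic forms. The plan is that of
\cite[B.6--B.8]{Sh587}; we do not treat the forcing axioms formulated there.
Assume \ref{hyp} in Case B, and $2^\kappa=\kappa^+$.

Consider an iteration of $S$--trees which are complete for $(\E_0,\E_1)$. Call
$p$ {\em flat of height $\nu$} if, for $\alpha$ in its support, $p\rest\alpha$
decides $p(\alpha)$ to be a particular sequence of length $\nu$. Flat
conditions of arbitrarily large height are dense: take a generic tail for an
$\E_0$--chain $\langle N_n:n\le\omega\rangle$ and form the coordinatewise
union, which has height $N_\omega\cap\kappa$. Flat conditions that agree on
their common support are compatible. So the iteration is $\kappa^+$--cc by the
$\Delta$--system lemma, and $\bP_\alpha$ has a dense set of size at most
$\kappa$ for $\alpha<\kappa^+$. Also $S$ remains stationary: put a name for a
club into $M_0$, use \ref{adm} to get $M_\sigma\cap\kappa\in S$, and apply
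\ref{Bthm}. Bookkeeping of length $\kappa^+$ and \ref{unif} now give:

\begin{conclusion}
In some cofinality-preserving extension with no new sequences of length
$<\kappa$, the set $S$ is stationary and every ladder system on $S$ has the
uniformization property for $\theta$ colours, for all $\theta<\kappa$.
\end{conclusion}

Now let $\sigma=\omega$. An Abelian group is {\em $\kappa$--free} if its
subgroups of size $<\kappa$ are free. A non-free group $A$ of size $\kappa$ is
{\em almost free} if it has a filtration $\langle A_\nu:\nu<\kappa\rangle$ with
$A_0=0$ and $A/A_\nu$ $\kappa$--free for all non-limit $\nu$. We speak of an
{\em $S$--filtration} if this holds for all $\nu\notin S$. Given an
$S$--filtration and an epimorphism $\pi:H\to A$ with kernel $\mathbb Z$, let
$\mathbb L(\pi)$ consist of the liftings $u:A_\nu\to H$ with $\nu\notin S$,
coded as $\langle u\rest A_{\xi+1}:\xi<\nu\rangle$. We take the groups to live
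on $\kappa$, so this is an $S$--tree. It adds a splitting of $\pi$.

\begin{proposition}
$\mathbb L(\pi)$ is complete for $(\E_0,\E_1)$.
\end{proposition}

\begin{proof}
Let $\bar M$ be ruled with all the data in $M_0$. Put $\nu_n=M_n\cap\kappa$,
which is not in $S$, and $\nu=\sup_n\nu_n$. Choose a direct summand
$K\supseteq A_\nu$ of the free group $A_{\nu+1}$ with $|K|\le\|M_\omega\|$, and
write $K=A_{\nu_n}\oplus L_n$. Express $K$ as an increasing union of subgroups
$B_n$, where $|B_n|\le\|M_n\|$ and $B_n$ is closed under all the projections
$K\to A_{\nu_m}$.

In its first round COM repeats the opening condition. At a later round $n$ the
play so far yields a lifting $u_n$ on $A_{\nu_n}$. COM extends it to a lifting
$f_n$ on $K$, arbitrarily the first time and afterwards by
$f_n=u_n\oplus(f_{n-1}\rest L_n)$. By \ref{closed}(1) there is a successor
$\xi\in(\nu_n,\nu_{n+1})$ with $B_n\cap A_{\nu_{n+1}}\subseteq A_\xi$. COM
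plays $f_n\rest A_\xi$. This lies in $M_{n+1}$, since there are fewer than
$\kappa$ liftings on $A_\xi$.

Then $u_{n+1}$ agrees with $f_n$ on $B_n\cap A_{\nu_{n+1}}$, so $f_{n+1}$
agrees with $f_n$ on $B_n$. Hence $\bigcup_nf_n\rest B_n$ is a lifting on $K$
extending every $u_n$. It extends to $A_{\nu+1}$, which gives an upper bound of
the play.
\end{proof}

\begin{conclusion}[G\"obel's question]
If a weakly compact cardinal is consistent, then so is GCH together with the
following: for some inaccessible $\kappa$ there are almost free Abelian groups
of size $\kappa$, and all of them are Whitehead.
\end{conclusion}

\begin{proof}
We use these standard results.
\begin{itemize}
\item We may assume that GCH holds and that $\kappa$ is weakly compact after
adding a Cohen subset of $\kappa$ \cite{Ku,Cu}. Every atomless
$(<\kappa)$--complete forcing notion of size $\kappa$ is equivalent to this
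Cohen forcing.
\item The forcing $\bR_0$ which adds a non-reflecting set $S$ of ordinals of
cofinality $\omega$, by initial segments $s:\nu+1\to2$, makes $S$ stationary
and adds no sequences of length $<\kappa$ \cite{Cu}.
\item Such a stationary set yields an almost free group of size $\kappa$. If
$\kappa$ is weakly compact, then $\kappa$--free groups of size $\kappa$ are
free \cite[Ch.~IV, VII]{EM}.
\end{itemize}
Force with $\bR_0$. Then iterate the $\mathbb L(\pi)$ for $\kappa^+$ steps,
treating all $S$--filtrations and all $\pi$. GCH is preserved, and $S$ stays
stationary and non-reflecting. It remains to find an $S$--filtration for each
almost free group $A$ of size $\kappa$. Such a group appears, with a filtration
as in the definition, at some stage $\alpha<\kappa^+$.

At that stage let $\bR$ be the $S$--tree of characteristic functions of closed
subsets of $\nu$ avoiding $S$, for $\nu\notin S$. It preserves each stationary
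$T\subseteq\kappa\setminus S$. Indeed, take $C$ as in the proof of \ref{adm}
and a limit point $\nu\in T$ of $C\setminus S$. A club of $\nu$ inside
$C\setminus S$ gives an $\E_0$--chain, and a bound of a generic tail for it
forces $\nu$ into every club named in $W_0$.

In $\bR_0*\bP_\alpha*\bR$ consider the pairs $(s,p)$ such that, for some $\nu$:
the domain of $s$ is $\nu+1$ and $s(\nu)=0$; $s$ forces $p$ to be flat of
height $\nu$ and decides its support and values; and the last coordinate of $p$
codes an unbounded subset of $\nu$. Up to equivalence there are $\kappa$ such
pairs. They form a $(<\kappa)$--complete set: take unions, and put $0$ at the
supremum of the heights, where the last coordinate witnesses non-reflection.
They are dense, by the same union after $\omega$ alternating extensions of $s$
and $p$. So this forcing is Cohen forcing, and $\kappa$ is weakly compact
after it.

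Hence $\bR$ makes $A$ free. The set
$\Gamma=\{\nu:A/A_\nu\text{ is not $\kappa$--free}\}$ is unchanged by $\bR$ and
becomes non-stationary. Therefore, already at stage $\alpha$, there is a club
$E$ with $\Gamma\cap E\subseteq S$. Put $A'_\nu=A_\nu$ if $\nu$ is $0$ or a
limit point of $E$, and $A'_\nu=A_{\min(E\setminus\nu)+1}$ otherwise. This is
an $S$--filtration.
\end{proof}

\end{document}
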